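\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\vp}{{\varpi}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rag}{rag}

\begin{document}
\title[Realisable classes]{On realisable Galois module classes for
groups of odd order}
\author{Claude}
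\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of odd order, and let $F$ be a number field in which
$1$ is the only $|G|$-th root of unity. We give a short proof of the
theorem of Agboola and McCulloh that the realisable classes form a
subgroup of $\Cl(O_FG)$, and that each of them comes from infinitely
many fields. The proof uses neither relative algebraic $K$-theory nor
Neukirch's lifting theorem, and it removes the hypothesis that $|G|$ be
prime to the class number of $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with absolute Galois group $\Omega$, and let
$G$ be a finite group. A continuous homomorphism $\pi:\Omega\to G$
determines a Galois $G$-algebra $F_\pi$, which is a field precisely when
$\pi$ is surjective. If $\pi$ is tame, then the ring of integers $O_\pi$
of $F_\pi$ is locally free over $O_FG$, by Noether's theorem. The classes
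$(O_\pi)$ that arise in this way are called \emph{realisable}. They form
a subset $\cR(O_FG)$ of the locally free class group $\Cl(O_FG)$.

McCulloh \cite{Mc} proved that $\cR(O_FG)$ is a group when $G$ is
abelian. For general $G$ he showed that it lies in the kernel of a
Stickelberger homomorphism (see \cite{McS}), and he asked whether it
fills out this kernel. Our purpose is to give a short proof of the
following result.

\begin{Theorem}\label{T:A}
Let $G$ be a group of odd order $n>1$, and assume that $1$ is the only
$n$-th root of unity in $F$. Then $\cR(O_FG)$ is a subgroup of
$\Cl(O_FG)$. For every $c\in\cR(O_FG)$ and every finite set $S$ of places
of $F$, there are infinitely many tame Galois field extensions $F_\pi/F$
with group $G$ that are unramified at $S$ and satisfy $(O_\pi)=c$.
\end{Theorem}

With the extra hypothesis that $n$ is prime to the class number of $F$,
this is the main theorem of Agboola and McCulloh \cite[Theorem E]{AM}.
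They lift $(O_\pi)$ to a relative algebraic $K$-group, study a
local-global principle in that group, and carry out an induction that
rests on two theorems of Neukirch \cite{Neu}. An error in
\cite[Theorem 15.5]{AM}, noticed by Alberts, Varma, Wang and Wood, is the
subject of the note \cite{AMc}, which modifies the final section of
\cite{AM} by weakening the inductive hypothesis.\footnote{This
description of \cite{AMc} is based only on its opening paragraphs.} We
use no result from \cite{AM}, \cite{AMc} or \cite{Neu}, and we make no
claim about the $K$-theoretic conjecture of \cite{AM}. Our tools are
Fr\"ohlich's description of $\Cl(O_FG)$, class field theory with
Poitou--Tate duality, and the theorems of Chebotarev, Lang and
Feit--Thompson.

The proof has two parts. In Sections \ref{S:res}--\ref{S:stick} we embed
$\Cl(O_FG)$ in a group $C$ in which $(O_\pi)$ becomes a sum of local
terms $\delta_v(\pi|_{\Omega_v})$. The possible values of such sums form
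a subgroup $H$ of $C$. There is also a finite extension $M/F$ such that,
outside a fixed finite set, places that split completely in $M$
contribute nothing.

It therefore suffices to construct $\pi$ with given behaviour at finitely
many places, and with all of its other ramified places split in $M$. We
do this in Sections \ref{S:two} and \ref{S:sol}, one abelian layer of $G$
at a time. The splitting requirement creates a reciprocity obstruction at
each central layer, and the main point of the paper is that this can be
removed very cheaply. We choose the layers so that each central one,
apart from the abelian ones at the top, is generated by a single
commutator $b=gsg^{-1}s^{-1}$. Changing an inertia generator from $s$ to
$bs$ then leaves the local extension unchanged up to isomorphism, but it
alters the obstruction, and at a suitable place it cancels it. Theorem
\ref{T:A} is deduced in Section \ref{S:proof}.

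Several of the ideas are borrowed. The lattice $A$, the Stickelberger
pairing and its transpose, the factorisation of local resolvends, and the
use of primes in ray classes are due to McCulloh; see \cite{Mc},
\cite{McS} and \cite[Sections 7--11]{AM}. Proposition \ref{P:lang}
corresponds to \cite[Proposition 6.3]{AM}, although the proof is
different. Forcing surjectivity by Jordan's lemma follows
\cite[Section 13]{AM}. Our induction has the Scholz--Reichardt shape used
in \cite{Neu}. Proposition \ref{P:two} is a variant of
\cite[Theorem 1]{Neu}, and its proof adapts the two-prime argument of
Shafarevich and Neukirch, in a form close to the doubling method of
\cite{KLR}. The use of commutators was suggested by the way in which they
are divided out of the Schur multiplier in the theory of lifting
invariants \cite{Wo}. We mention finally that Demeio \cite{De} has
recently solved the Grunwald problem, up to the Brauer--Manin
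obstruction, for all soluble groups. That statement does not restrict the
remaining ramified places, as we must.

\medskip
\noindent{\bf Notation and conventions.}
Throughout, $n$ is odd and $F$ contains no non-trivial $n$-th root of
unity. The group $G$ has order $n$, except in Section \ref{S:sol}, where
its order divides $n$. Homomorphisms from Galois groups are continuous.
The word \emph{place} means finite place: as $n$ is odd, all of the
homomorphisms and cohomology classes that we consider are trivial at
infinity.

We write $L^c$ for an algebraic closure of a field $L$, and
$\Omega_L=\Gal(L^c/L)$. Fix a generator $\zeta$ of $\mu_n\subset F^c$,
and put $\zeta_m=\zeta^{n/m}$ for $m\mid n$. Set $E=F(\mu_n)$ and
$\Delta=\Gal(E/F)$, and let $\kappa:\Omega\to(\bZ/n\bZ)^\times$ be the
cyclotomic character.

For a place $v$ of $F$, let $O_v$ be the valuation ring of $F_v$, let
$\vp_v$ be a uniformiser, and let $q_v$ be the order of the residue
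field. An embedding $F^c\to F_v^c$ gives inertia and decomposition groups
$I_v\subset\Omega_v\subset\Omega$. Choose compatible roots $\vp_v^{1/m}$
for $m$ prime to $q_v$, and a Frobenius element $\phi_v\in\Omega_v$ that
fixes them. Choose $\sigma_v\in I_v$ generating tame inertia, with
$\sigma_v(\vp_v^{1/m})=\zeta_m\vp_v^{1/m}$ for those $m$ that divide $n$.
Evaluation at $(\sigma_v,\phi_v)$ identifies the tame homomorphisms
$\pi_v:\Omega_v\to G$ with the pairs $(s,t)$ such that
$tst^{-1}=s^{q_v}$, and we write $\pi_v=(s,t)$. The order of $s$ is then
prime to $q_v$.

Whenever Chebotarev's theorem supplies a new place $v$, we choose the
embedding $F^c\to F^c_v$ at that moment. In this way we may prescribe the
image of $\phi_v$ in a finite quotient of $\Omega$, and not merely its
conjugacy class.

\section{Resolvends and determinants}\label{S:res}

In this section we recall some standard facts, and we construct the
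group $C$.

The resolvend map (see \cite[Section 1]{Mc}) identifies $F_\pi$ with the
left $FG$-module
\[
\{r\in F^cG \mid \omega(r)=r\,\pi(\omega)\text{ for all }\omega\in\Omega\},
\]
where $\Omega$ acts on coefficients. The elements of $O_\pi$ are those
with integral coefficients, and every $FG$-generator of $F_\pi$ is a unit
of $F^cG$. The same holds over $F_v$, and
$O_\pi\otimes_{O_F}O_v=O_{\pi|\Omega_v}$.

Let $R$ be the group of virtual characters of $G$, and let $A$ be the
kernel of the surjection $\det:R\to\Hom(G,\mu_n)$. Note that
$nR\subset A$. For $r\in(F^cG)^\times$, let $\Det(r)(\chi)$ be the
determinant of $r$ in a representation with character $\chi$. This
defines an $\Omega$-equivariant homomorphism
$\Det:(F^cG)^\times\to\Hom(R,(F^c)^\times)$. We write $\rag$ for
restriction from $R$ to $A$, and $\Det_A=\rag\circ\Det$. The map $\rag$
is surjective on $(F^c)^\times$-valued homomorphisms, and its kernel is
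$\Det(G)\simeq G^{ab}$.

For $X=R$ or $A$, let $\cT_X$ be the torus with character group $X$, so
that
\[
\cT_X(F)=\Hom_\Omega(X,(F^c)^\times),\qquad
\cT_X(F_v)=\Hom_{\Omega_v}(X,(F_v^c)^\times).
\]
Galois cohomology gives an exact sequence
\begin{equation}\label{E:rag}
1\to\Det(G)\to\cT_R(F)\xrightarrow{\rag}\cT_A(F)
\xrightarrow{\partial}\Hom(\Omega,G^{ab}),
\end{equation}
and a compatible sequence over each $F_v$. If $r$ generates $F_\pi$, then
\begin{equation}\label{E:ab}
\Det_A(r)\in\cT_A(F),\qquad \partial(\Det_A(r))=\pi^{ab},
\end{equation}
where $\pi^{ab}$ is the composite of $\pi$ with $G\to G^{ab}$. The same
is true locally.

Let $\cT_X(O_v)\subset\cT_X(F_v)$ be the subgroup of unit-valued
homomorphisms, and let $J_X$ be the restricted product of the
$\cT_X(F_v)$ with respect to these subgroups. Equivalently,
$J_X=\Hom_\Delta(X,J(E))$, where $J(\cdot)$ denotes finite ideles.
Fr\"ohlich's description \cite[Chapter I, \S2]{Fr} reads
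\[
\Cl(O_FG)\simeq\frac{J_R}{\cT_R(F)\prod_v\Det((O_vG)^\times)}.
\]
(The infinite places may be omitted because $G$ has no irreducible
symplectic characters.) A locally free module of rank one, with
$FG$-generator $r$ and local generators $c_vr$, is represented by
$(\Det(c_v))_v$. For $v\nmid n$ one has
$\Det((O_vG)^\times)=\cT_R(O_v)$.

\begin{definition}\label{D:C}
Let $T$ be any finite set of places that contains those dividing $n$ and
generates the ideal class group of $F$. Put
$W_v=\Det_A((O_vG)^\times)$ for $v\in T$, and $W_v=\cT_A(O_v)$ for
$v\notin T$. We define
\[
C=\frac{J_A}{\cT_A(F)\prod_vW_v},
\]
and we write this group additively. \qed
\end{definition}

Each $W_v$ is open in $\cT_A(F_v)$. For $v\in T$, this is because
$\Det_A$ is a surjective homomorphism of algebraic groups in
characteristic zero, and hence a submersion on $F_v$-points. Moreover,
for $w\in W_v$,
\begin{equation}\label{E:W}
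\partial(w)\text{ is trivial if $v\in T$, and unramified if $v\notin T$.}
\end{equation}
The first assertion follows from \eqref{E:rag}. For the second, note that
$I_v$ acts trivially on $R$, and that any extension of $w$ to $R$ takes
values in $n$-th roots of units of $F_v(\mu_n)$, which are fixed by
$I_v$.

\begin{lemma}\label{L:inj}
The homomorphism $\iota:\Cl(O_FG)\to C$ induced by $\rag$ is injective.
\end{lemma}

\begin{proof}
Suppose that $f\in J_R$ and $\rag(f)\in\beta\prod_vW_v$, with
$\beta\in\cT_A(F)$. By \eqref{E:W}, $\partial(\beta)$ is unramified
everywhere and trivial at each $v\in T$. As $T$ generates the class
group, $\partial(\beta)$ is trivial. So $\beta\in\rag(\cT_R(F))$, and we
may assume that $\beta=1$. If $v\notin T$, then $f_v$ is unit-valued on
$A$, and hence on $R$. If $v\in T$, then
$f_v\in\Det((O_vG)^\times)\Det(G)$. In both cases
$f_v\in\Det((O_vG)^\times)$.
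\end{proof}

\section{Local extensions}\label{S:local}

We now write down normal integral bases for tame local extensions. We fix
a place $v$, and omit it from $\vp_v$, $q_v$, $\sigma_v$ and $\phi_v$.
Let $O'$ be the valuation ring of the maximal unramified extension
of~$F_v$.

Let $t\in G$ have order $d$, and let $a$ generate a normal integral basis
of the unramified extension of $F_v$ of degree $d$. Put
$u_t=\sum_{i=0}^{d-1}\phi^i(a)t^{-i}$. Then
\[
\phi(u_t)=u_tt,\qquad u_t\in(O'G)^\times,
\]
the latter because the determinant $\det(\phi^{i-j}(a))$ of
multiplication by $u_t$ on $O'\langle t\rangle$ is a unit. For $s\in G$
of order $m$ prime to $q$, put
\[
e_j=\frac1m\sum_{i=0}^{m-1}\zeta_m^{-ij}s^i\in O'G,\qquad
y_s=\sum_{j=0}^{m-1}\vp^{j/m}e_j.
\]
The $e_j$ are orthogonal idempotents with sum $1$, and
$se_j=\zeta_m^je_j$.

\begin{proposition}\label{P:gen}
If $\pi_v=(s,t)$ is tame, then $O_{\pi_v}=O_vG\cdot u_ty_s$.
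\end{proposition}

\begin{proof}
We have $\sigma(y_s)=y_ss$. The relation $tst^{-1}=s^q$ gives
$\phi(e_j)=t^{-1}e_jt$, and so $\phi(y_s)=t^{-1}y_st$. Hence
$u_ty_s\in O_{\pi_v}$. Now let $r\in O_{\pi_v}$ and $0\le j<m$. The
coefficients of $\vp^{-j/m}re_j$ are fixed by $I_v$ and have valuation
greater than $-1$, so they lie in $O'$. Summing over $j$ gives
$ry_s^{-1}\in O'G$. Thus $r(u_ty_s)^{-1}$ is integral. It is also fixed
by $\Omega_v$, and so it lies in $O_vG$.
\end{proof}

\begin{proposition}\label{P:lang}
For all $t,t'\in G$, we have
$\Det(u_tu_{t'}u_{tt'}^{-1})\in\Det((O_vG)^\times)$.
\end{proposition}

\begin{proof}
Put $u=u_tu_{t'}u_{tt'}^{-1}$. Let $k$ be the residue field of $F_v$, let
$p$ be its characteristic, and let $N\ge1$. The ring $O'G/p^N$ is a free
module over the Witt vectors of length $N$ over $k^c$, with a basis fixed
by $\phi$. As in \cite{Gr}, Witt coordinates identify it with an affine
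space over $k^c$, on which multiplication is given by polynomials over
$k$, and $\phi$ is the $q$-th power map. Its unit group $U$ is the open
subset where the determinant of left multiplication modulo $p$ is
non-zero. So $U$ is a connected linear algebraic group over $k$, and
therefore so is its commutator subgroup $U'$ \cite[2.3]{Bo}. By Lang's
theorem \cite[16.4]{Bo}, the map $z\mapsto z^{-1}\phi(z)$ is surjective
on $U'$.

Since $\phi(u_g)=u_gg$ for all $g\in G$, the elements $u$ and $\phi(u)$
have the same image in $U/U'$. Hence $u^{-1}\phi(u)=z^{-1}\phi(z)$ in $U$
for some $z\in U'$. Then $uz^{-1}$ is fixed by $\phi$, and so it lifts to
some $a_N\in(O_vG)^\times$. As $z$ lifts to a product of commutators in
$(O'G)^\times$, we obtain
$\Det(u)(\chi)\equiv\Det(a_N)(\chi)\pmod{p^N}$ for every character
$\chi$. If $a$ is a limit point of $(a_N)$ in the compact group
$(O_vG)^\times$, then $\Det(u)=\Det(a)$.
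\end{proof}

Let $\nu_v(t)\in C$ be the class of $\Det_A(u_t)\in\cT_A(O_v)$.
Proposition \ref{P:lang} shows that $\nu_v:G\to C$ is a homomorphism. It
is zero if $v\notin T$.

\section{Stickelberger homomorphisms}\label{S:stick}

In this section we express $\iota((O_\pi))$ as a sum of local terms, and
we determine the values that such sums can take.

Let $s\in G$ have order $m$. If $\zeta_m^j$ occurs with multiplicity
$m_j$ as an eigenvalue of $s$ in a representation with character $\chi$,
we put
\[
\langle\chi,s\rangle=\sum_{j=0}^{m-1}\frac{j\,m_j}{m},
\]
and we extend this linearly to $\chi\in R$. This is the Stickelberger
pairing. It depends on $s$ only through its conjugacy class, and the
definition gives
\begin{gather}
\langle\omega\chi,s\rangle=\langle\chi,s^{\kappa(\omega)}\rangle,\qquad
(\det\chi)(s)=\zeta^{n\langle\chi,s\rangle},\notag\\
\Det(y_s)(\chi)=\vp_v^{\langle\chi,s\rangle}
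\quad\text{if $(m,q_v)=1$}.\label{E:dety}
\end{gather}
In particular, $\langle\chi,s\rangle\in\bZ$ for $\chi\in A$.

Let $\Delta_s$ be the group of $\gamma\in\Delta$ for which
$s^{\kappa(\gamma)}$ is conjugate to $s$, and let $K_s\subset E$ be its
fixed field. There is a continuous homomorphism
\begin{equation}\label{E:theta}
J(K_s)\to J_A;\qquad a\mapsto\Big(\chi\mapsto
\prod_{\gamma\in\Delta/\Delta_s}
\gamma(a)^{\langle\gamma^{-1}\chi,s\rangle}\Big),
\end{equation}
and we write $\theta_s:J(K_s)\to C$ for the induced map. It kills
$K_s^\times$, the unit ideles supported away from $T$, and an open
subgroup at each place above $T$. So it factors through a ray class group
of $K_s$ whose modulus is supported above $T$.

\begin{definition}\label{D:M}
Let $M$ be the Galois closure over $F$ of the compositum of $E$ and the
corresponding ray class fields, for all $s\in G$. Then $M/F$ is
unramified outside $T$. We define a subgroup $H$ of $C$ by
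\[
H=\sum_{v\in T}\nu_v(G)+\sum_{s\in G}\Image(\theta_s).
\]
For a tame $\pi_v:\Omega_v\to G$, let $\delta_v(\pi_v)\in C$ be the class
of $\Det_A(r_v)\in\cT_A(F_v)$, where $r_v$ is any $O_vG$-generator of
$O_{\pi_v}$. \qed
\end{definition}

The class $\delta_v(\pi_v)$ does not depend on $r_v$. It is unchanged
when $\pi_v$ is replaced by $g^{-1}\pi_vg$, since we may then replace
$r_v$ by $r_vg$.

\begin{proposition}\label{P:sum}
(a) Each $\delta_v(\pi_v)$ lies in $H$. It is zero if $v\notin T$ and
either $\pi_v$ is unramified or $v$ splits completely in $M$.

(b) If $\pi:\Omega\to G$ is tame, then
$\iota((O_\pi))=\sum_v\delta_v(\pi|_{\Omega_v})$.

(c) Every element of $H$ has the form $\sum_{v\in V}\delta_v(\pi_v)$,
where $V\supset T$ is finite, each $\pi_v$ is tame, and $\pi_v$ is
unramified for $v\in T$. We may choose $V\smallsetminus T$ to avoid any
given finite set.
\end{proposition}

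\begin{proof}
(a) Let $\pi_v=(s,t)$. As $s$ has order prime to $q_v$ and is conjugate
to $s^{q_v}$, the group $\Omega_v$ fixes $K_s$. So our embedding
determines a place of $K_s$ with completion $F_v$, and we view $\vp_v$ as
an idele of $K_s$ supported there. When $a=\vp_v$, only the trivial coset
in \eqref{E:theta} contributes at the chosen place of $E$ above $v$. The
image of $\vp_v$ is therefore the element
$\chi\mapsto\vp_v^{\langle\chi,s\rangle}$ of $\cT_A(F_v)$. Proposition
\ref{P:gen} and \eqref{E:dety} now give
\begin{equation}\label{E:delta}
\delta_v(s,t)=\nu_v(t)+\theta_s(\vp_v).
\end{equation}
This implies (a), because $\theta_1=0$, and $\vp_v$ has trivial ray class
if $v\notin T$ splits completely in $M$.

(b) Let $r$ generate $F_\pi$, and let $r_v=c_vr$ be local generators of
$O_\pi$. The ideles $(\Det_A(c_v))_v$ and $(\Det_A(r_v))_v$ differ by
$\Det_A(r)$, which lies in $\cT_A(F)$.

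(c) For $v\in T$ we have $\nu_v(t)=\delta_v(1,t)$. Suppose that
$h\in\Image(\theta_s)$. Each ray class of $K_s$ contains infinitely many
primes of degree one over $F$. So there are infinitely many $v\notin T$
for which, with a suitable embedding, $\phi_v$ fixes $K_s$ and
$\theta_s(\vp_v)=h$. For such a $v$ there is a $t\in G$ with
$tst^{-1}=s^{q_v}$, and $\delta_v(s,t)=h$ by \eqref{E:delta}. We use a
different place for each $s$.
\end{proof}

\section{Two auxiliary places}\label{S:two}

The goal of this section is to construct global cohomology classes with
given local components, at the cost of two new ramified places of a
harmless kind.

Let $B$ be a finite $\Omega$-module killed by $n$, and put
$B^\vee=\Hom(B,\mu_n)$. We write these groups, and $\mu_n$, additively.
The local Tate pairing between $H^1(F_v,B)$ and $H^1(F_v,B^\vee)$ is
denoted by $(-,-)_v$. We regard it as $\mu_n$-valued by identifying the
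invariant $1/n$ with $\zeta^{\pm1}$, the sign being fixed so that (D2)
holds. We shall use the following standard facts (see
\cite[Chapters VII and VIII]{NSW}, and \cite[Theorem 2.3.4]{MR} for this
form of (D3)).

\begin{itemize}
\item[(D1)] The groups of everywhere locally trivial classes in
$H^2(F,B)$ and in $H^1(F,B^\vee)$ are dual to each other.

\item[(D2)] Suppose that $v\nmid n$, that $B$ is unramified at $v$, and
that $x\in H^1(F_v,B^\vee)$ is unramified. Then $(y,x)_v=0$ for every
unramified $y$. If $\Omega_v$ acts trivially on $B$ and $\mu_n$, then
$(y,x)_v=x(\phi_v)(y(\sigma_v))$ for every $y$.

\item[(D3)] For global classes $z$ and $x$, we have $\sum_v(z,x)_v=0$.
Conversely, let $\Sigma$ be a finite set containing all places that
divide $n$ or at which $B$ is ramified. The group $X$ of classes in
$H^1(F,B^\vee)$ that are unramified outside $\Sigma$ is finite. Suppose
that classes $y_v\in H^1(F_v,B)$, almost all zero, satisfy
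$\sum_v(y_v,x)_v=0$ for all $x\in X$. Then there is a $z\in H^1(F,B)$
with $z_v=y_v$ for $v\in\Sigma$, and with $z_v-y_v$ unramified for
$v\notin\Sigma$.
\end{itemize}

Suppose now that $L/F$ is a finite extension such that $\Omega_L$ acts
trivially on $B$, and that $L$ contains no non-trivial $n$-th root of
unity. The last condition says that
\begin{equation}\label{E:unit}
\text{the elements $\kappa(\omega)-1$, for $\omega\in\Omega_L$, generate
$\bZ/n\bZ$.}
\end{equation}
Since $\Omega_L$ acts on $B^\vee$ through $\kappa$, it follows that
\begin{equation}\label{E:hom}
\Hom_\Omega(B_1,B^\vee)=0\quad\text{for every submodule $B_1$ of a power
of $B$.}
\end{equation}

\begin{proposition}\label{P:two}
With $B$ and $L$ as above, suppose that $B$ is generated as an
$\Omega$-module by one element $b$. Let $K/F$ be a finite Galois
extension containing $LE$, and let $\Sigma$ be a finite set containing
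all places that divide $n$ or ramify in $K$. Suppose that
$y_v\in H^1(F_v,B)$, for $v\in\Sigma$, satisfy
\begin{equation}\label{E:orth}
\sum_{v\in\Sigma}(y_v,x)_v=0\qquad\text{for all }x\in H^1(K/F,B^\vee).
\end{equation}
Then there are two places $v',v''\notin\Sigma$ that split completely in
$K$, and a class $z\in H^1(F,B)$ unramified outside
$\Sigma\cup\{v',v''\}$, such that $z_v=y_v$ for $v\in\Sigma$ and
$z(\phi_{v'})=z(\phi_{v''})=0$.
\end{proposition}

\begin{proof}
Note that classes with values in $B$ or $B^\vee$ restrict to
$\Omega$-equivariant homomorphisms on $\Omega_K$. We shall construct
distinct places $v_1,v_2,\ldots\notin\Sigma$ that split completely in
$K$, and classes $z_1,z_2,\ldots\in H^1(F,B)$, with the following
properties, where $c_i=z_i(\phi_{v_i})$:
\begin{itemize}
\item[(i)] $z_j$ restricts to $\frac12y_v$ at each $v\in\Sigma$, it is
unramified outside $\Sigma\cup\{v_j\}$, and $z_j(\sigma_{v_j})=b$;
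\item[(ii)] $z_j(\phi_{v_i})=z_i(\phi_{v_j})=-c_i$ whenever $i<j$.
\end{itemize}
As $B$ is finite, $c_i=c_j$ for some $i<j$. Then $z=z_i+z_j$, $v'=v_i$
and $v''=v_j$ are as required.

Suppose that $v_i$ and $z_i$ have been found for $i<j$. Put
$\Sigma'=\Sigma\cup\{v_1,\dots,v_{j-1}\}$. Let $y'_v=\frac12y_v$ for
$v\in\Sigma$, and let $y'_{v_i}$ be the unramified homomorphism with
$\phi_{v_i}\mapsto-c_i$. Let $X$ be the group of classes in
$H^1(F,B^\vee)$ that are unramified outside $\Sigma'$, and define
\[
\lambda:X\to\mu_n;\qquad x\mapsto\sum_{v\in\Sigma'}(y'_v,x)_v.
\]
This vanishes on $X_0=H^1(K/F,B^\vee)$, by \eqref{E:orth} and because the
$v_i$ split in $K$. We claim that some $\tau\in\Omega_K$ satisfies
\begin{equation}\label{E:tau}
z_i(\tau)=-c_i\quad(i<j),\qquad x(\tau)(b)=-\lambda(x)\quad(x\in X).
\end{equation}

The map $(z_i)_{i<j}:\Omega_K\to B^{j-1}$ is surjective, because its
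image is a submodule containing the images $(0,\dots,b,\dots,0)$ of the
$\sigma_{v_i}$. Let $N$ be its kernel, and choose $\tau_0\in\Omega_K$
satisfying the first half of \eqref{E:tau}. Suppose that $x\in X$ has
$x(\eta)(b)=0$ for all $\eta\in N$. Then $x(N)$ is a submodule of
$B^\vee$ that kills the generator $b$, so $x(N)=0$. Thus $x|_{\Omega_K}$
factors through $B^{j-1}$, and \eqref{E:hom} gives $x\in X_0$. By duality
for finite abelian groups, every homomorphism $X/X_0\to\mu_n$ therefore
has the form $x\mapsto x(\eta)(b)$ with $\eta\in N$. Applying this to
$x\mapsto-\lambda(x)-x(\tau_0)(b)$, and putting $\tau=\tau_0\eta$, proves
the claim.

By Chebotarev's theorem, we may choose $v_j\notin\Sigma'$ so that
$\phi_{v_j}$ agrees with $\tau$ on the finite extension of $K$ cut out by
the $z_i$ and by $X$. Let $y'_{v_j}$ be the tame homomorphism $(b,0)$,
which exists because $q_{v_j}\equiv1\pmod n$, and let $y'_v=0$ at all
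remaining places. By (D2), $(y'_{v_j},x)_{v_j}=-\lambda(x)$ for $x\in X$.
So (D3), applied to $\Sigma'$ and $(y'_v)$, provides a class $z_j$.
Properties (i) and (ii) follow from the choice of the $y'_v$ and from
\eqref{E:tau}.
\end{proof}

\section{Soluble groups}\label{S:sol}

In this section we prove the existence theorem on which Theorem \ref{T:A}
rests. Here $T$ may be any finite set containing the places that divide
$n$, and $M/F$ any finite Galois extension that contains $E$ and is
unramified outside $T$. These remain fixed, while $G$ ranges over the
groups of order dividing $n$. All such groups are soluble \cite{FT}.

\begin{lemma}\label{L:group}
If $G\ne1$, then there is an element $b\ne1$ of $G$ whose normal closure
$B$ is abelian, and for which one of the following holds:
\begin{itemize}
\item[(I)] $[B,G]=B$;
\item[(II)] $B$ is a direct factor of $G$;
\item[(III)] $b$ is central, and $bs$ is conjugate to $s$ for some
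$s\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is abelian, a generator of a non-trivial cyclic direct factor
satisfies (II). A non-trivial central commutator $b=gsg^{-1}s^{-1}$
satisfies (III). So suppose that $G$ is non-abelian and that no
non-trivial commutator is central. Let $B$ be minimal among the
non-central normal subgroups of $G$. It is the normal closure of any of
its non-central elements. As $G$ is soluble, $[B,B]$ is a proper subgroup
of $B$. It is therefore central, and so trivial. The subgroup $[B,G]$
contains a non-trivial commutator, so it is not central, and hence it is
equal to $B$.
\end{proof}

\begin{definition}\label{D:adm}
Let $V\supset T$ be a finite set of places. A family of homomorphisms
$\pi_v:\Omega_v\to G$, for $v\in V$, is \emph{admissible} if:
\begin{itemize}
\item[(a)] some homomorphism $\alpha:\Omega\to G^{ab}$, unramified
outside $V$, agrees with $\pi_v^{ab}$ on $\Omega_v$ for $v\in T$, and on
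$I_v$ for $v\in V\smallsetminus T$;
\item[(b)] for every $s\in G$ and $\tau\in\Gal(M/E)$, there is a place
$v\in V\smallsetminus T$ such that $\phi_v|_M=\tau$ and $\pi_v$ is
conjugate to $(s,1)$. \qed
\end{itemize}
\end{definition}

Admissibility is preserved on conjugating the individual $\pi_v$, and on
passing to a quotient of $G$.

\begin{theorem}\label{T:exist}
If $(\pi_v)_{v\in V}$ is admissible, then there is a homomorphism
$\pi:\Omega\to G$ such that:
\begin{itemize}
\item[(1)] $\pi|_{\Omega_v}$ is conjugate to $\pi_v$ for each $v\in V$;
\item[(2)] if $\pi$ is ramified at $v\notin V$, then $v$ splits
completely in $M$ and $\pi(\phi_v)=1$;
\item[(3)] $\pi(\Omega_M)=G$.
\end{itemize}
\end{theorem}

\begin{proof}
Property (3) follows from (1). Indeed, condition (b) with $\tau=1$ shows
that $\pi(\Omega_M)$ meets every conjugacy class of $G$, and by Jordan's
lemma no proper subgroup does so.

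We argue by induction on $|G|$, the case $G=1$ being trivial. Choose $b$
and $B$ as in Lemma \ref{L:group}, and put $D=G/B$. Let $\rho:\Omega\to D$
satisfy (1)--(3) for the image of our family in $D$, and let $L$ be the
fixed field of $\Ker(\rho)$. Conjugation makes $B$ into an
$\Omega$-module via $\rho$, and this module is generated by $b$. By (3)
we have $L\cap M=F$, so \eqref{E:unit} and \eqref{E:hom} hold. We proceed
in four steps.

\smallskip
\emph{Step 1: $\rho$ lifts to $G$.}
We first choose a lift $\pi_v$ of $\rho|_{\Omega_v}$ at every place. For
$v\in V$ we take a suitable conjugate of the given $\pi_v$. If
$v\notin V$ and $\rho$ is unramified at $v$, we take an unramified lift.
At each remaining place, (2) gives $q_v\equiv1\pmod n$ and
$\rho(\phi_v)=1$, and we take $\pi_v=(g,1)$, where $g$ is any lift of
$\rho(\sigma_v)$.

The obstruction to lifting $\rho$ is the pull-back to $H^2(F,B)$ of the
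class of the extension $G$ of $D$ by $B$. We have just seen that it is
locally trivial. Now the central subgroup $\Gal(LE/L)$ of $\Gal(LE/F)$
acts on $H^1(LE/F,B^\vee)$ both trivially and through $\kappa$, and so
\eqref{E:unit} gives
\begin{equation}\label{E:sah}
H^1(LE/F,B^\vee)=0.
\end{equation}
A locally trivial class in $H^1(F,B^\vee)$ vanishes on $\Omega_{LE}$, by
Chebotarev's theorem, and so is zero. By (D1), $\rho$ has a lift
$\pi_0:\Omega\to G$.

Write $\pi_v=y_v\cdot\pi_0|_{\Omega_v}$, where $y_v$ is a $B$-valued
cocycle. Let $K$ be the compositum of $M$ and the fixed field of
$\Ker(\pi_0)$. Let $\Sigma$ consist of $V$ and the places at which
$\pi_0$ is ramified. For $x\in H^1(K/F,B^\vee)$, put
\[
\lambda(x)=\sum_{v\in\Sigma}(y_v,x)_v=\sum_{v}(y_v,x)_v;
\]
the two sums agree by (D2). In order to apply Proposition \ref{P:two}, we
need $\lambda=0$.

\smallskip
\emph{Step 2: the domain of $\lambda$.}
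The map $\pi_0$ identifies $\Gal(K/LM)$ with a submodule of $B$. So
\eqref{E:hom} and the inflation-restriction sequence give
$H^1(K/F,B^\vee)=H^1(LM/F,B^\vee)$. Next, $\Gal(LM/F)=D\times\Gamma$,
where $D=\Gal(LM/M)$ and $\Gamma=\Gal(LM/L)$. The group $\Gamma$ acts on
$H^1(D,B^\vee)$ through $\kappa$, so $H^1(D,B^\vee)^\Gamma=0$ by
\eqref{E:unit}. A second use of inflation-restriction yields
\begin{equation}\label{E:dom}
H^1(K/F,B^\vee)=H^1(M/F,(B^\vee)^D).
\end{equation}
In particular, every $x$ in this group is unramified outside $T$, and is
locally trivial at each place that splits completely in $M$.

\smallskip
\emph{Step 3: we may arrange that $\lambda=0$.}
In case (I) we have $(B^\vee)^D=\Hom(B/[B,G],\mu_n)=0$, and there is
nothing to prove. In the other two cases $\Omega$ acts trivially on $B$.

In case (II), let $p:G\to B$ be the projection, which factors through
$G^{ab}$. Then $y_v$ differs from the localisation of the global class
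$p\alpha-p\pi_0$ by $p\pi_v-p\alpha|_{\Omega_v}$. This difference is zero
for $v\in T$. For $v\notin T$, either it is unramified or $v$ splits
completely in $M$. It therefore pairs to zero with every $x$ in
\eqref{E:dom}, and so $\lambda=0$ by (D3).

In case (III), \eqref{E:sah} shows that restriction embeds
$H^1(M/F,B^\vee)$ in $\Hom(\Gal(M/E),B^\vee)$. As $B=\langle b\rangle$, a
class $x$ with $x(\tau)(b)=0$ for all $\tau\in\Gal(M/E)$ is thus zero. By
duality there is a $\tau\in\Gal(M/E)$ such that $x(\tau)(b)=-\lambda(x)$
for all $x$. Let $s$ be as in (III). Condition (b) provides a place
$v\in V\smallsetminus T$ with $\phi_v|_M=\tau$ and $\pi_v=(s',1)$, where
$s'$ is conjugate to $s$. We replace $\pi_v$ by $(bs',1)$. This is still
a lift of $\rho|_{\Omega_v}$, and it is conjugate to $\pi_v$ because $b$
is central and $bs$ is conjugate to $s$. The replacement adds the
homomorphism $(b,0)$ to $y_v$. By (D2) it adds $x(\tau)(b)$ to
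$\lambda(x)$, and so $\lambda$ becomes zero.

\smallskip
\emph{Step 4: conclusion.}
Let $z$, $v'$ and $v''$ be given by Proposition \ref{P:two}. Represent
$z$ by a cocycle, and put $\pi=z\cdot\pi_0$. Cohomologous cocycles give
$B$-conjugate lifts, so $\pi|_{\Omega_v}$ is conjugate to $\pi_v$ for all
$v\in\Sigma$. This proves (1), and it proves (2) for $v\in\Sigma$.
Outside $\Sigma$, the homomorphism $\pi$ can ramify only at $v'$ and
$v''$. These places split completely in $K$, so they split completely in
$M$, and $\pi_0$ is trivial on their decomposition groups. Hence
$\pi(\phi_{v'})=\pi(\phi_{v''})=1$, which completes the proof of (2).
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:proof}

We now combine the two parts of the argument. Let $G$ have order $n$, and
let $T$, $M$ and $H$ be as in Definitions \ref{D:C} and \ref{D:M}.

\begin{theorem}\label{T:main}
We have $\cR(O_FG)=\iota^{-1}(H)$. Every class in this group is equal to
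$(O_\pi)$ for some surjective $\pi:\Omega\to G$ that is unramified at
$T$. If $G\neq1$, then $\pi$ may be chosen to ramify at some place.
\end{theorem}

\begin{proof}
Proposition \ref{P:sum}(a) and (b) give $\cR(O_FG)\subset\iota^{-1}(H)$.
Suppose conversely that $\iota(c)\in H$. For the pairs
$(s,\tau)\in G\times\Gal(M/E)$, choose distinct places $v\notin T$ with
$\phi_v|_M=\tau$. Then $q_v\equiv1\pmod n$, and we may put $\pi_v=(s,1)$.
Subtract the corresponding terms $\delta_v(\pi_v)$ from $\iota(c)$, and
apply Proposition \ref{P:sum}(c) to the difference, avoiding the places
just chosen. We obtain a family $(\pi_v)_{v\in V}$ of tame homomorphisms
that is unramified at $T$, satisfies Definition \ref{D:adm}(b), and has
\begin{equation}\label{E:c}
\iota(c)=\sum_{v\in V}\delta_v(\pi_v).
\end{equation}

Let $f\in J_R$ represent $c$. Let $r_v$ generate $O_{\pi_v}$ for
$v\in V$, and put $r_v=1$ for $v\notin V$. Equation \eqref{E:c} says that
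there are $\beta\in\cT_A(F)$ and $w_v\in W_v$ such that
\[
\Det_A(r_v)=\beta\cdot\rag(f_v)\cdot w_v\qquad\text{for all }v.
\]
On applying $\partial$, and using \eqref{E:rag}, \eqref{E:ab} and
\eqref{E:W}, we see that $\alpha=\partial(\beta)$ satisfies Definition
\ref{D:adm}(a). So the family is admissible.

Let $\pi$ be given by Theorem \ref{T:exist}. It is surjective. It is
unramified at $T$, and hence tame. If $G\ne1$, it ramifies at some place
of $V$, by Definition \ref{D:adm}(b). Each place outside $V$ is either
unramified for $\pi$ or split completely in $M$. So Proposition
\ref{P:sum} and \eqref{E:c} give $\iota((O_\pi))=\iota(c)$, and Lemma
\ref{L:inj} gives $(O_\pi)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Theorem \ref{T:main} shows that $\cR(O_FG)$ is a subgroup of $\Cl(O_FG)$.
Let $c$ and $S$ be given, and suppose that finitely many fields with the
required properties have been found (possibly none). Choose $T$ to
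contain the finite places in $S$, and every place that ramifies in one of
these fields. Theorem \ref{T:main} provides a tame field extension
$F_\pi/F$ with $(O_\pi)=c$ that is unramified at $S$. It ramifies at a
place outside $T$, and so it differs from all of the fields found before.
\end{proof}

\begin{remark}
McCulloh's Stickelberger homomorphism \cite{McS} is induced by $\rag$,
after dividing out by global elements, by determinants of unramified
local resolvends, and by the images of the maps \eqref{E:theta}. All of
these map into $H$. Its kernel therefore lies in $\iota^{-1}(H)$, and so
Theorem \ref{T:main} gives a positive answer to his question under the
hypotheses of Theorem~\ref{T:A}. \qed
\end{remark}

\end{document}
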